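\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{tht}{Theorem}
\newtheorem{thl}[tht]{Lemma}
\newtheorem{thp}[tht]{Proposition}
\newtheorem{thc}[tht]{Corollary}
\newtheorem{thd}{Definition}

\title{Resolvent Identities at a Single Point and the Real Quantum Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $|q|=1$ and $q^2\neq1$. We determine exactly which weak resolvent forms of the relation $AB=qBA$ force a pair of self-adjoint operators to be well-behaved. Up to trivial summands, the class $\cC_0$ is characterized by one identity at a single point and the class $\cC_1$ by the same identity at two points, without further hypotheses. In the remaining, critical case the common solutions of the two resolvent forms are parametrized by invariant closed forms, and they form a $*$-wild class.
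\end{abstract}

\maketitle

\textbf{Key words:} real quantum plane, resolvent identities, closed forms, $*$-wild problems

\section{Introduction}

The real quantum plane is the $*$-algebra with two hermitian generators subject to $ab=qba$, where $|q|=1$. Its interesting representations are unbounded, and the algebraic relation alone does not determine them. Well-behaved representations were introduced and classified in \cite{S94}, and many others were constructed in \cite{S92}. The class $\cC_0$ of \cite{S94} also appears, under the name Zakrzewski relation, in the work of Woronowicz \cite{W}.

In what follows $A$ and $B$ are {\it self-adjoint} operators on a Hilbert space $\Hh$, and $q=e^{-\ii\theta}$ with $0<|\theta|<\pi$. Ostrovskyi and Schm\"udgen \cite{OS} proposed to study the relation $AB=qBA$ through its weak resolvent forms
\begin{align}
qR_{\lambda q}(A)B&\subseteq BR_\lambda(A), &&\lambda,\lambda q\in\rho(A),\label{A}\\
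R_\mu(B)A&\subseteq qAR_{\mu q}(B), &&\mu,\mu q\in\rho(B).\label{B}
\end{align}
They proved that pairs of the classes $\cC_0$ and $\cC_1$ satisfy these identities in certain sectors \cite[Theorem 20]{OS}. Their main results \cite[Theorems 21--27]{OS} are partial converses. In these theorems the resolvent identity is assumed along a line or half-line, together with conditions on kernels and cores or with several instances of \eqref{B}. For the class $\cC_0$ it is also assumed that $A\geq0$ or $|\theta|<\pi/2$. We know of no later improvement. For the Heisenberg relation, criteria in terms of resolvents go back to Kato \cite{K}.

Our aim is to decide, for {\it arbitrary} sets of points $\lambda$ and $\mu$, what \eqref{A} and \eqref{B} imply. Let $S$ be the open sector of angle $|\theta|$ between the positive half-line and the ray through $\overline q$. We call $S$ and $-S$ the {\it critical sectors}.

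Sections \ref{general} and \ref{prelim} contain preparations. In Section \ref{char} we show that \eqref{A} at a {\it single} point outside $S\cup(-S)$ characterizes $\cC_0$, and that \eqref{A} at one point of $S$ and one point of $-S$ characterizes $\cC_1$, in both cases up to trivial summands (Theorem \ref{main}). This holds for every $q$ and with no additional assumption.

There remains the case where each identity is imposed in only one critical sector. Both identities hold there precisely when a certain quadratic operator from \cite{OS} is essentially self-adjoint, so one might expect a theorem of Stone--von Neumann type. In Section \ref{critical} we prove that, given \eqref{A} in $S$, identity \eqref{B} in $S$ is equivalent to the accretivity of $(\operatorname{sign}A)B$. This leads to a parametrization of all solutions by closed forms (Theorems \ref{sign} and \ref{forms}). Section \ref{wildsec} shows that the expected uniqueness theorem is false: the negative part of $A$ can be arbitrary, and the solutions include a copy of the classification problem for pairs of bounded self-adjoint operators. So Theorem \ref{main} is best possible. The complete answer is stated in Theorem \ref{complete}.

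We write $\cD(T)$, $\rho(T)$ and $R_\lambda(T)=(T-\lambda I)^{-1}$ for the domain, the resolvent set and the resolvent of an operator $T$, and $T=U_T|T|$ for its polar decomposition. Scalar products are linear in the first variable. On $L^2(\R)$ we use $Q=x$ and $P=\ii\frac{d}{dx}$, so that $e^{\ii tQ}Pe^{-\ii tQ}=P+tI$.

\section{General facts on the identities \eqref{A} and \eqref{B}}\label{general}

Fix a conjugation $C$ on $\Hh$. Passing to $\{CAC,CBC\}$ replaces $q,\lambda,\mu$ by their complex conjugates. We may and do assume from now on that
\[
0<\theta<\pi .
\]
Put $\theta_0=\theta$, $\theta_1=\theta-\pi$ and $\omega=e^{\ii\theta/2}$. The set $\C\setminus(\R\cup\overline q\R)$ consists of the four sectors $\pm S$ and $\pm S'$, where
\[
S=\{re^{\ii\varphi}:r>0,\ 0<\varphi<\theta\},\qquad S'=\{re^{\ii\varphi}:r>0,\ \theta<\varphi<\pi\}.
\]

\begin{thd}
Let $k\in\{0,1\}$. The pair $\{A,B\}$ belongs to $\cC_k$ if $\ker A=\ker B=\{0\}$ and
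\begin{equation}\label{class}
|A|^{\ii t}B\subseteq e^{\theta_kt}B|A|^{\ii t}\quad(t\in\R),\qquad U_AB\subseteq(-1)^kBU_A .
\end{equation}
Orthogonal sums of pairs $\{A',0\}$ and $\{0,B'\}$ are called {\rm trivial}. The class $\tC_k$ consists of the orthogonal sums of a trivial pair and a pair of $\cC_k$, where summands may be absent. Orthogonal sums of pairs from $\tC_0$ and $\tC_1$ are called {\rm well-behaved}.
\end{thd}

For $k=1$, \cite[Definition 2]{OS} displays only the consequence $U_AU_B=-U_BU_A$ of the second inclusion in \eqref{class}. The version above is the one that corresponds to the normal forms \cite[Proposition 15]{OS} used throughout that paper.

Let $\Lambda=\Lambda(A,B)$ be the set of all $\lambda$ for which \eqref{A} holds, and let $\Lambda'=\Lambda'(A,B)$ be the set of all $\mu$ for which \eqref{B} holds. Since $qR_{\lambda q}(A)=R_\lambda(\overline qA)$, identity \eqref{A} reads $R_\lambda(\overline qA)B\subseteq BR_\lambda(A)$. Trivial pairs satisfy both identities wherever the resolvents exist. For $\eps,\delta\in\{1,-1\}$ we have
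\begin{equation}\label{signs}
\Lambda(\eps A,\delta B)=\eps\Lambda(A,B),\qquad \Lambda'(\eps A,\delta B)=\delta\Lambda'(A,B).
\end{equation}

The next two lemmas are essentially contained in \cite[Sections 2 and 4]{OS}.

\begin{thl}\label{symm}
$(i)$ The set $\Lambda$ is invariant under $\lambda\mapsto\overline{\lambda q}$.

$(ii)$ $\Lambda'(A,B)=\Lambda(CBC,CAC)$.

$(iii)$ $\{A,B\}\in\tC_k$ if and only if $\{CBC,CAC\}\in\tC_k$.
\end{thl}
\begin{proof}
For bounded $X,Y$ and self-adjoint $T$, the inclusions $YT\subseteq TX$ and $X^*T\subseteq TY^*$ are equivalent. Applied to \eqref{A} this gives (i). Applied to \eqref{B} it gives $R_{\overline\mu}(qB)A\subseteq AR_{\overline\mu}(B)$, and conjugation by $C$ yields (ii).

For trivial kernels, the uniqueness of the polar decomposition shows that \eqref{class} is equivalent to the following: $U_A$ commutes with $|B|$, $U_B$ commutes with $|A|$, $U_AU_B=(-1)^kU_BU_A$, and $|A|^{\ii t}|B|^{\ii s}=e^{\ii\theta_kst}|B|^{\ii s}|A|^{\ii t}$ for $s,t\in\R$. These conditions are invariant under the substitution in (iii).
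\end{proof}

Put $\cD_q=\cD_q(A,B)=\{f\in\cD(AB)\cap\cD(BA):ABf=qBAf\}$.

\begin{thl}\label{range}
Let $\lambda,\lambda q\in\rho(A)$ and $\mu,\mu q\in\rho(B)$. Then $\lambda\in\Lambda$ if and only if $(B-\mu I)(A-\lambda I)\cD_q$ is dense, and $\mu\in\Lambda'$ if and only if $(A-\lambda qI)(B-\mu qI)\cD_q$ is dense. If one of these spaces is dense, then it equals $\Hh$ and $\cD_q$ is dense.
\end{thl}
\begin{proof}
If $f\in\cD_q$, then $g=(A-\lambda I)f\in\cD(B)$ and $Bg=(\overline qA-\lambda I)Bf$, that is, $R_\lambda(\overline qA)Bg=BR_\lambda(A)g$. If the first space is dense, these vectors $g$ form a core for $B$, and \eqref{A} follows.

Conversely, assume \eqref{A}. Let $g\in\cD(B)$ and $f=R_\lambda(A)g$. Then $f\in\cD(B)$, $Bf=R_\lambda(\overline qA)Bg\in\cD(A)$, $Af=g+\lambda f\in\cD(B)$, and $BAf=Bg+\lambda Bf=\overline qABf$. Hence $\cD_q=R_\lambda(A)\cD(B)$, which proves the assertions on the first space. For the second, replace $(A,B,q,\lambda,\mu)$ by $(B,A,\overline q,\mu q,\lambda q)$.
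\end{proof}

For nonzero real numbers $a,b$ let
\[
T_{a,b}=\omega AB-bA-aB,\qquad\cD(T_{a,b})=\cD_q .
\]
Up to a real additive constant this is the operator $T$ of \cite[Proposition 9]{OS}, where the ``only if'' part of the next statement is proved.

\begin{thp}\label{T}
The operator $T_{a,b}$ is essentially self-adjoint if and only if $a\omega\in\Lambda$ and $b\omega\in\Lambda'$. In this case it is self-adjoint.
\end{thp}
\begin{proof}
On $\cD_q$ we have $\omega AB=\overline\omega BA$. Hence $T_{a,b}$ is symmetric and
\begin{equation}\label{factor}
\begin{split}
T_{a,b}+ab\,\omega I&=\overline\omega\,(B-b\omega I)(A-a\omega I),\\
T_{a,b}+ab\,\overline\omega I&=\omega\,(A-a\overline\omega I)(B-b\overline\omega I).
\end{split}
\end{equation}
Since $\omega q=\overline\omega$ is not real, Lemma \ref{range} gives the assertion.
\end{proof}

\section{Invariant subspaces of normal operators}\label{prelim}

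The idea of passing from resolvents to imaginary powers is taken from \cite{OS}, where Balakrishnan's formula is used. We use an absolutely convergent integral instead, and apply it to the graph of $B$. This avoids all questions about domains and makes the passage reversible.

\begin{thl}\label{mellin}
Let $Z$ be a normal operator and $\cG$ a closed subspace.

$(i)$ If $R_\lambda(Z)\cG\subseteq\cG$ for one $\lambda\in\rho(Z)$, then this holds on the whole connected component of $\rho(Z)$ containing $\lambda$.

$(ii)$ Let $\Delta\subseteq\rho(Z)$ be an open sector with vertex $0$ and angle less than $\pi$. Choose a continuous branch of $\arg$ on $\C\setminus(\Delta\cup\{0\})$, and put $p_t(z)=|z|^{\ii t}e^{-t\arg z}$, $p_t(0)=0$. Then $\cG$ is invariant under all $R_\lambda(Z)$, $\lambda\in\Delta$, if and only if it is invariant under all $p_t(Z)$, $t\in\R$.
\end{thl}
\begin{proof}
Let $g\in\cG$ and $h\perp\cG$.

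(i): The holomorphic function $\langle R_\lambda(Z)g,h\rangle$ and its derivatives $n!\langle R_\lambda(Z)^{n+1}g,h\rangle$ all vanish at the given point.

(ii): A rotation or a change of branch only multiplies $p_t$ by a constant. So we can assume that $(-\infty,0)\subseteq\Delta$ and that $\arg$ is the principal branch. There is $c>0$ such that $|z+s|\geq c(|z|+s)$ for $z\notin\Delta$ and $s>0$. Thus, for $z\notin\Delta$,
\[
\int_0^\infty\frac{|z|\,ds}{|z+s|^2}\leq c^{-2},\qquad
\int_0^\infty\frac{s^{\ii t}z\,ds}{(z+s)^2}=\frac{\pi t}{\sinh\pi t}\,p_t(z).
\]
The second formula, whose factor is $1$ at $t=0$, is Euler's beta integral for $z>0$. It extends by analytic continuation and is obvious for $z=0$.

Put $m(s)=\langle s(Z+sI)^{-1}g,h\rangle$. Then $m'(s)=\langle Z(Z+sI)^{-2}g,h\rangle$, and $m(s)\to\langle g,h\rangle=0$ as $s\to\infty$. By the spectral theorem and Fubini's theorem, $m'\in L^1(0,\infty)$ and
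\[
\int_0^\infty s^{\ii t}m'(s)\,ds=\frac{\pi t}{\sinh\pi t}\,\langle p_t(Z)g,h\rangle .
\]
The Mellin transform is injective. So the right-hand side vanishes for all $t$ if and only if $m'=0$, that is, $m=0$. Together with (i) this proves (ii).
\end{proof}

From now on $\cG\subseteq\Hh\oplus\Hh$ is the graph of $B$, and $Z=A\oplus\overline qA$. Then
\[
\Lambda=\{\lambda\in\rho(Z):R_\lambda(Z)\cG\subseteq\cG\}.
\]
By Lemma \ref{mellin}(i), $\Lambda$ is a union of components of $\rho(Z)$. In particular, each of the sectors $\pm S,\pm S'$ is either contained in $\Lambda$ or disjoint from it. By Lemma \ref{symm}(ii) the same is true of $\Lambda'$.

If $\ker A=\{0\}$, we write $E_\pm=\frac12(I\pm U_A)$, $\Hh_\pm=E_\pm\Hh$ and $f_\pm=E_\pm f$, and we define commuting operators on $\Hh\oplus\Hh$ by
\[
V_k(t)=|A|^{\ii t}\oplus e^{-\theta_kt}|A|^{\ii t},\qquad\Pi_0=E_-\oplus E_-,\qquad\Pi_1=E_-\oplus E_+ .
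\]
Since $I-2\Pi_k=U_A\oplus(-1)^kU_A$, condition \eqref{class} says exactly that $\cG$ is invariant under $\Pi_k$ and all $V_k(t)$.

\begin{thp}\label{groups}
$(i)$ If $\Lambda\neq\emptyset$, then $\ker A$ reduces $B$.

$(ii)$ Let $\ker A=\{0\}$. Then
\begin{align*}
\pm S'\subseteq\Lambda\quad&\Longleftrightarrow\quad V_0(t)e^{\pm\pi t\Pi_0}\cG\subseteq\cG\quad\text{for all }t\in\R,\\
\pm S\subseteq\Lambda\quad&\Longleftrightarrow\quad V_1(t)e^{\pm\pi t\Pi_1}\cG\subseteq\cG\quad\text{for all }t\in\R.
\end{align*}
\end{thp}
\begin{proof}
(i): The set $\Lambda$ is open, so it contains one of the four sectors. By Lemma \ref{mellin}(ii), $\cG$ is invariant under $p_0(Z)$, which is the projection onto $(\ker A)^\perp\oplus(\ker A)^\perp$.

(ii): On the four summands of $(\Hh_+\oplus\Hh_-)\oplus(\Hh_+\oplus\Hh_-)$ the spectrum of $Z$ lies on the rays with arguments $0,\pi,\theta,\pi+\theta$. Hence $p_t(Z)=|A|^{\ii t}\diag(e^{-t\gamma_1},\dots,e^{-t\gamma_4})$, where $\gamma$ lists the values of the branch on these rays. We can take
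\[
\begin{array}{c|c|l}
\Delta&\text{range of }\arg&\gamma\\ \hline
S'&[-\pi,\theta]&(0,\,-\pi,\,\theta,\,\theta-\pi)\\
-S'&[0,\theta+\pi]&(0,\,\pi,\,\theta,\,\theta+\pi)\\
S&[\theta-2\pi,0]&(0,\,-\pi,\,\theta-2\pi,\,\theta-\pi)\\
-S&[\theta-\pi,\pi]&(0,\,\pi,\,\theta,\,\theta-\pi).
\end{array}
\]
Thus $\gamma=(0,0,\theta_0,\theta_0)\mp\pi(0,1,0,1)$ for $\pm S'$, and $\gamma=(0,0,\theta_1,\theta_1)\mp\pi(0,1,1,0)$ for $\pm S$. So the operators in the statement are the operators $p_t(Z)$.
\end{proof}

\section{Characterizations of $\cC_0$ and $\cC_1$ by one and two points}\label{char}

\begin{tht}\label{main}
Let $A$ and $B$ be arbitrary self-adjoint operators.

$(i)$ Let $\lambda,\lambda q\in\rho(A)$ and $\lambda\notin S\cup(-S)$. Then \eqref{A} holds at $\lambda$ if and only if $\{A,B\}\in\tC_0$.

$(ii)$ Let $\lambda_1\in S$ and $\lambda_2\in-S$. Then \eqref{A} holds at $\lambda_1$ and $\lambda_2$ if and only if $\{A,B\}\in\tC_1$.

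The corresponding statements hold for the identity \eqref{B}.
\end{tht}
\begin{proof}
In (i), $\lambda$ lies in the closure of $S'$ or of $-S'$, so its component in $\rho(Z)$ contains one of these sectors. The map $\lambda\mapsto\overline{\lambda q}$ interchanges $S'$ and $-S'$. By Lemma \ref{symm}(i), $\lambda\in\Lambda$ is therefore equivalent to $S'\cup(-S')\subseteq\Lambda$. In (ii), $\lambda_1,\lambda_2\in\Lambda$ is equivalent to $S\cup(-S)\subseteq\Lambda$. Put $k=0$ in the first case and $k=1$ in the second.

Both sides of the asserted equivalence imply that $\ker A$ reduces the pair, by Proposition \ref{groups}(i) and by the definition of $\tC_k$. Both hold for trivial pairs. So we can assume that $\ker A=\{0\}$.

By Proposition \ref{groups}(ii), the condition on $\Lambda$ now means that $\cG$ is invariant under the two groups $V_k(t)e^{\pi t\Pi_k}$ and $V_k(t)e^{-\pi t\Pi_k}$. The product of the first at $t$ and the second at $-t$ is
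\[
e^{2\pi t\Pi_k}=I+(e^{2\pi t}-1)\Pi_k .
\]
Hence $\cG$ is invariant under both groups if and only if it is invariant under $\Pi_k$ and all $V_k(t)$, that is, if and only if \eqref{class} holds.

If \eqref{class} holds, then $\ker B$ is invariant under $U_A$ and all $|A|^{\ii t}$. So it reduces $A$, and $\{A,B\}\in\tC_k$. Conversely, each pair of $\tC_k$ with $\ker A=\{0\}$ satisfies \eqref{class}. The assertion on \eqref{B} follows from Lemma \ref{symm}(ii) and (iii).
\end{proof}

The theorem yields criteria which can be tested on any domain where the relation holds.

\begin{thc}
$(i)$ If $(B-\ii I)(A-\lambda I)\cD$ is dense for some subspace $\cD\subseteq\cD_q$ and one $\lambda\in S'\cup(-S')$, then $\{A,B\}\in\tC_0$.

$(ii)$ Let $A_0,B_0$ be symmetric operators on a common dense invariant domain such that $A_0B_0=qB_0A_0$. If both operators $\omega A_0B_0\pm(A_0+B_0)$ are essentially self-adjoint, then so are $A_0$ and $B_0$, and their closures form a pair of $\tC_1$.
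\end{thc}
\begin{proof}
Part (i) follows from Lemma \ref{range} and Theorem \ref{main}(i). In (ii), the factorizations \eqref{factor} with $a=b=\pm1$ show that $A_0\mp\overline\omega I$ and $B_0\mp\omega I$ have dense ranges. So the closures are self-adjoint. By \eqref{factor} and Lemma \ref{range} they satisfy \eqref{A} at $\pm\omega$, and Theorem \ref{main}(ii) applies.
\end{proof}

\section{The two identities in a critical sector}\label{critical}

By \eqref{signs} it is enough to consider $\lambda,\mu\in S$. If $\ker A=\{0\}$, we set
\[
h_+=\pi-\frac\theta2,\qquad h_-=\frac\theta2,\qquad N=h_+E_+-h_-E_- .
\]
Note that $0<h_-<h_+<\pi$ and
\begin{equation}\label{group}
e^{-h_+t}\,V_1(t)e^{\pi t\Pi_1}=|A|^{\ii t}e^{-tN}\oplus|A|^{\ii t}e^{tN}.
\end{equation}
These operators form a group. By Proposition \ref{groups}, \eqref{A} at a point of $S$ is thus equivalent to
\begin{equation}\label{homog}
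|A|^{\ii t}B|A|^{-\ii t}=e^{-tN}Be^{-tN},\qquad t\in\R .
\end{equation}

We shall use two standard facts on linear relations; see \cite[Sections 1.5 and 5.1]{BHS}. A subspace of $\Hh\oplus\Hh$ is a self-adjoint relation if the map $(f,g)\mapsto(g,-f)$ carries it onto its orthogonal complement. First, such a relation is the orthogonal sum of the graph of a self-adjoint operator in a closed subspace $\Hh'$, its operator part, and of $\{0\}\oplus\Hh'^\perp$. Second, the nonnegative self-adjoint relations correspond bijectively to the closed nonnegative forms $\fb$, not necessarily densely defined. The relation belonging to $\fb$ is
\begin{equation}\label{rep}
\{(x,y):x\in\cD(\fb),\ \fb(x,x')=\langle y,x'\rangle\text{ for all }x'\in\cD(\fb)\}.
\end{equation}
We write $\fb[x]=\fb(x,x)$ and $\ker\fb=\{x\in\cD(\fb):\fb[x]=0\}$.

Still assuming $\ker A=\{0\}$, define a unitary operator on $\Hh\oplus\Hh$ by
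\[
\Gamma(f,g)=(f_+-g_-,\ g_++f_-).
\]
For matrices this exchange of variables is known as the principal pivot transform \cite{T}. Since $\Gamma$ commutes with $(f,g)\mapsto(g,-f)$, both $\Gamma$ and $\Gamma^{-1}$ preserve self-adjoint relations. Put $\widehat B=\Gamma\cG$. For $(x,y)=\Gamma(f,Bf)$ we have
\begin{equation}\label{kappa}
\langle y,x\rangle=\langle Bf,f_+\rangle-\langle f_-,Bf\rangle=\re\langle Bf,U_Af\rangle,
\end{equation}
because the middle expression has imaginary part $\im\langle Bf,f\rangle=0$.

\begin{tht}\label{sign}
Suppose that \eqref{A} holds at a point of $S$. Then the following are equivalent:

$(a)$ Identity \eqref{B} holds at one, and hence at every, point of $S$.

$(b)$ $T_{a,b}$ is essentially self-adjoint for one, and hence for every, choice of $a,b>0$.

$(c)$ $\re\langle Bf,U_Af\rangle\geq0$ for all $f\in\cD(B)$.
\end{tht}
\begin{proof}
Proposition \ref{T} shows that (a) and (b) are equivalent. The space $\ker A$ reduces the pair, and (a) and (c) hold on it. So let $\ker A=\{0\}$.

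For $r>0$ put $\mu=r\omega\in S$ and
\[
X=R_\mu(B),\qquad Y=qU_AR_{\mu q}(B)U_A,\qquad L(z)=B-\mu e^{2zN},
\]
where $z$ runs through the strip $\Sigma=\{z:0\leq\im z\leq1\}$. Identity \eqref{B} at $\mu$ says that $X|A|\subseteq|A|Y$. From \eqref{homog} and $e^{\ii N}=-\overline\omega U_A$ we obtain
\begin{equation}\label{boundary}
e^{tN}L(t)^{-1}e^{tN}=|A|^{\ii t}X|A|^{-\ii t}\quad(t\in\R),\qquad e^{\ii N}L(\ii)^{-1}e^{\ii N}=Y .
\end{equation}
For $z\in\Sigma$ let $\eta=2\im z-1\in[-1,1]$ and $r_\pm=re^{\pm2h_\pm\re z}$. Then
\begin{equation}\label{L}
L(z)=B+r_+e^{\ii h_+\eta}E_+-r_-e^{-\ii h_-\eta}E_- .
\end{equation}

We use the analytic continuation familiar from the theory of analytic generators \cite{CZ}. Let $\cD_c$ be the space of vectors with bounded spectral support for $\log|A|$. It is a core for $|A|$, and $|A|\cD_c=\cD_c$. For $f,g\in\cD_c$ the function
\[
\Phi_{f,g}(z)=\langle X|A|^{-\ii z}f,\,|A|^{-\ii\overline z}g\rangle
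\]
is entire and bounded on $\Sigma$. Since $\Phi_{f,g}(\ii)=\langle X|A|f,|A|^{-1}g\rangle$, identity \eqref{B} at $\mu$ is equivalent to
\begin{equation}\label{Phi}
\Phi_{f,g}(\ii)=\langle Yf,g\rangle\quad\text{for all }f,g\in\cD_c .
\end{equation}
Recall also that a function which is continuous on $\Sigma$ and holomorphic in the interior is determined by its values on $\R$.

(c)$\Rightarrow$(a): Let $z\in\Sigma$ and $f\in\cD(B)$. By \eqref{kappa} and \eqref{L},
\[
\langle L(z)f,f_+\rangle-\langle f_-,L(z)f\rangle
=\re\langle Bf,U_Af\rangle+r_+e^{\ii h_+\eta}\|f_+\|^2+r_-e^{\ii h_-\eta}\|f_-\|^2 .
\]
The left-hand side has modulus at most $\|L(z)f\|\,\|f\|$. The three terms on the right lie in the sector between the arguments $0$ and $h_+\eta$. Multiplying by $e^{-\ii h_+\eta/2}$ and taking real parts we get
\[
\|L(z)f\|\geq\cos(h_+/2)\,\min(r_+,r_-)\,\|f\| ,
\]
where $\cos(h_+/2)>0$. The adjoint $L(z)^*$ arises by changing the sign of $\eta$, so it obeys the same estimate. Hence $L(z)$ has a bounded inverse for all $z\in\Sigma$.

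The function $F(z)=e^{zN}L(z)^{-1}e^{zN}$ is therefore continuous on $\Sigma$ and holomorphic in the interior. By \eqref{boundary} we have $\langle F(z)f,g\rangle=\Phi_{f,g}(z)$ for $f,g\in\cD_c$ and real $z$, hence for all $z\in\Sigma$. At $z=\ii$ this is \eqref{Phi}.

(a)$\Rightarrow$(c): Now \eqref{Phi} holds for every $r>0$. It gives
\[
\Phi_{f,g}(t+\ii)=\langle Y|A|^{-\ii t}f,|A|^{-\ii t}g\rangle,\qquad t\in\R .
\]
By the three lines theorem, $|\Phi_{f,g}(z)|\leq\max(\|X\|,\|Y\|)\,\|f\|\,\|g\|$ on $\Sigma$. So $\Phi_{f,g}(z)=\langle F(z)f,g\rangle$ for a uniformly bounded operator function $F$, which is weakly continuous on $\Sigma$ and holomorphic in the interior. By \eqref{boundary}, the equation
\[
e^{-zN}F(z)e^{-zN}L(z)f=f,\qquad f\in\cD(B),
\]
holds for real $z$, and hence for all $z\in\Sigma$.

For $\im z=\frac12$ the operator $L(z)=B+r_+E_+-r_-E_-$ is self-adjoint. Having a bounded left inverse, it is surjective. As $r$ and $\re z$ vary, $(r_+,r_-)$ runs through all of $(0,\infty)^2$. For $s>0$ and $(x,y)=\Gamma(f,Bf)$ we have
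\[
y+sx=(E_+-sE_-)(B+sE_+-s^{-1}E_-)f .
\]
Thus $\widehat B+sI$ has range $\Hh$ for every $s>0$. It follows that the operator part of $\widehat B$ has no negative spectrum, so $\widehat B\geq0$. By \eqref{kappa} this is (c).
\end{proof}

We can now describe all pairs satisfying both identities in $S$. By Proposition \ref{groups}(i), the assumption $\ker A=\{0\}$ below only removes a trivial summand.

\begin{tht}\label{forms}
Let $A$ be self-adjoint with $\ker A=\{0\}$, let $\lambda,\mu\in S$, and put $W_t=|A|^{\ii t}(e^{-h_+t}E_++e^{-h_-t}E_-)$. The self-adjoint operators $B$ satisfying \eqref{A} at $\lambda$ and \eqref{B} at $\mu$ correspond bijectively to the closed nonnegative forms $\fb$ in $\Hh$ such that

$(\alpha)$ $W_t\cD(\fb)=\cD(\fb)$ and $\fb[W_tx]=\fb[x]$ for all $t\in\R$ and $x\in\cD(\fb)$,

$(\beta)$ $E_+\cD(\fb)$ is dense in $\Hh_+$, and $\Hh_-\cap\ker\fb=\{0\}$.

\noindent Here $f\in\cD(B)$ and $Bf=g$ if and only if
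\[
f_+-g_-\in\cD(\fb)\quad\text{and}\quad\fb(f_+-g_-,x)=\langle g_++f_-,x\rangle\ \text{ for all }x\in\cD(\fb).
\]
Moreover, $\ker B=(\Hh_+\cap\ker\fb)\oplus(\Hh_-\cap\cD(\fb)^\perp)$. The pair belongs to $\tC_1$ if and only if $\fb$ vanishes on its domain.
\end{tht}
\begin{proof}
The operator $\Gamma$ carries the group \eqref{group} into $W_t\oplus(W_t^*)^{-1}$. By Proposition \ref{groups}, Theorem \ref{sign} and \eqref{kappa}, $B$ satisfies both identities if and only if $\widehat B$ is nonnegative and invariant under this group. The image of the relation \eqref{rep} under $W_t\oplus(W_t^*)^{-1}$ belongs to the form $\fb[W_t^{-1}\,\cdot\,]$. So the invariance is equivalent to $(\alpha)$.

It remains to decide, for a relation $\widehat B$ given by \eqref{rep}, when the self-adjoint relation $\Gamma^{-1}\widehat B$ is the graph of an operator. If $x\perp y$, then $(x,y)\in\widehat B$ if and only if $x\in\ker\fb$ and $y\perp\cD(\fb)$; this follows from $\fb[x]=\langle y,x\rangle$ and the Cauchy--Schwarz inequality for $\fb$. We apply this to $\Gamma(0,g)=(-g_-,g_+)$ and see that $\Gamma^{-1}\widehat B$ is a graph exactly when $(\beta)$ holds. Applying it to $\Gamma(f,0)=(f_+,f_-)$ gives the formula for $\ker B$.

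Finally, $\fb$ vanishes if and only if the expression \eqref{kappa} vanishes identically. By Theorem \ref{sign} for the pair $\{A,-B\}$, this means that also $-S\subseteq\Lambda'$. By Theorem \ref{main} the latter is equivalent to $\{A,B\}\in\tC_1$.
\end{proof}

\section{Solutions which are not well-behaved}\label{wildsec}

For pairs of $\cC_0$ or $\cC_1$ the operator $\log|A|$ has homogeneous Lebesgue spectrum. The two identities in $S$ impose no such restriction on the negative part of $A$.

\begin{thp}\label{negative}
Let $A_-\leq0$ be any self-adjoint operator with trivial kernel. There is a pair $\{A,B\}$ with trivial kernels which satisfies \eqref{A} and \eqref{B} on $S$ and for which the part of $A$ in $\Hh_-$ is unitarily equivalent to $A_-$.
\end{thp}
\begin{proof}
Taking orthogonal sums, we can assume that $A_-$ is multiplication by $-e^x$ on $\Hh_-=L^2(\R,\nu)$ for a finite Borel measure $\nu$. Let $\Hh_+=L^2(\R)$ and $A=e^Q\oplus A_-$.

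Each $\varphi\in\cD(e^{h_+P})$ extends holomorphically to the strip $0<\im z<h_+$ by the Fourier integral $\varphi(z)=(2\pi)^{-1/2}\int e^{-\ii pz}\widehat\varphi(p)\,dp$. Since $0<h_-<h_+$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eval}
\sup_{x\in\R}|\varphi(x+\ii h_-)|^2\leq c\,\bigl(\|\varphi\|^2+\|e^{h_+P}\varphi\|^2\bigr).
\end{equation}
Define an injective map $j:\cD(e^{h_+P})\to\Hh$ and a form on its range by
\[
j\varphi=\bigl(e^{h_+P}\varphi,\ \varphi(\cdot+\ii h_-)\bigr),\qquad\fb[j\varphi]=\|\varphi\|^2_{L^2(\R)} .
\]
By \eqref{eval} the form norm is equivalent to the graph norm of $e^{h_+P}$, so $\fb$ is closed. Condition $(\alpha)$ holds because $W_tj\varphi=j(e^{\ii tQ}\varphi)$. Clearly $\ker\fb=\{0\}$. The space $E_+\cD(\fb)$ is the range of $e^{h_+P}$, so it is dense in $\Hh_+$. The space $E_-\cD(\fb)$ contains the functions $e^{-x^2+\ii sx}$, $s\in\R$, so it is dense in $\Hh_-$. Now apply Theorem \ref{forms}.
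\end{proof}

For $\nu=\delta_0$ we obtain a pair with trivial kernels such that all $T_{a,b}$ with $a,b>0$ are self-adjoint, while $A$ has spectrum $\{-1\}\cup[0,\infty)$.

The next family has a fixed operator $A$. Let $u,v\geq0$ be bounded operators on a Hilbert space $\cK$. On the sum of two copies of $L^2(\R)\otimes\cK$ put
\begin{equation}\label{family}
A=\begin{pmatrix}e^Q\otimes I&0\\0&-e^Q\otimes I\end{pmatrix},\qquad
B_{u,v}=\begin{pmatrix}e^{(\theta-2\pi)P}\otimes u&e^{(\theta-\pi)P}\otimes I\\ e^{(\theta-\pi)P}\otimes I&-e^{\theta P}\otimes v\end{pmatrix}.
\end{equation}
The second matrix is bounded and self-adjoint on the spectral subspace of $P$ for each interval $[n,n+1)$, and $B_{u,v}$ is defined as the orthogonal sum of these parts. So $B_{u,v}$ is self-adjoint and has the core $\cE\oplus\cE$, where $\cE$ consists of the vectors with bounded spectral support for $P\otimes I$.

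\begin{tht}\label{wild}
$(i)$ The pair \eqref{family} has trivial kernels and satisfies \eqref{A} and \eqref{B} on $S$. It is well-behaved if and only if $u=v=0$.

$(ii)$ Let $\{A',B_{u',v'}\}$ be a second such pair, built on $\cK'$. The bounded operators $X$ with $XA\subseteq A'X$ and $XB_{u,v}\subseteq B_{u',v'}X$ are exactly the operators $(I\otimes w)\oplus(I\otimes w)$, where $w:\cK\to\cK'$ is bounded, $wu=u'w$ and $wv=v'w$.
\end{tht}
\begin{proof}
Write $B=B_{u,v}$, $B'=B_{u',v'}$ and $D=e^{(\theta-\pi)P}\otimes I$.

(i): Conjugation by $|A|^{\ii t}=e^{\ii tQ}$ multiplies the diagonal entries of $B$ by $e^{-2h_+t}$ and $e^{2h_-t}$, and the other two entries by $e^{(h_--h_+)t}$. This is \eqref{homog}, so \eqref{A} holds on $S$. For $f\in\cE\oplus\cE$,
\[
\re\langle Bf,U_Af\rangle=\langle(e^{(\theta-2\pi)P}\otimes u)f_+,f_+\rangle+\langle(e^{\theta P}\otimes v)f_-,f_-\rangle\geq0 .
\]
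The inequality extends to $\cD(B)$, so \eqref{B} holds on $S$ by Theorem \ref{sign}.

Each of the bounded parts of $B$ arises from $\left(\begin{smallmatrix}u&I\\I&-v\end{smallmatrix}\right)$ by multiplying on both sides by $\diag(e^{-h_+P},e^{h_-P})$. This matrix is invertible, because $I+uv$ is. Hence $\ker B=\{0\}$.

If the pair is well-behaved, then $U_A$ commutes with $B^2$ by \eqref{class}. So the off-diagonal entry $D(e^{(\theta-2\pi)P}\otimes u-e^{\theta P}\otimes v)$ of $B^2$ vanishes on $\cE$, which forces $u=v=0$. For $u=v=0$ the pair is in $\cC_1$.

(ii): A bounded operator intertwining two self-adjoint operators intertwines their spectral projections. So $XA\subseteq A'X$ implies that $X=X_+\oplus X_-$, where $X_\pm$ intertwine the operators $e^{\ii tQ}\otimes I$.

We have $\langle XBf,f'\rangle=\langle Xf,B'f'\rangle$ for $f,f'$ in the two cores. Taking $f$ and $f'$ in opposite summands yields $X_-D\subseteq DX_+$ and $X_+D\subseteq DX_-$. Thus $X_+-X_-$ intertwines $-D$ and $D$. As $D$ is positive and injective, $X_+=X_-$. This operator intertwines $D$ with $D$, and hence the operators $e^{\ii sP}\otimes I$. Since the Schr\"odinger pair is irreducible, $X_\pm=I\otimes w$. Taking $f$ and $f'$ in corresponding summands now gives $wu=u'w$ and $wv=v'w$. The converse is clear.
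\end{proof}

{\bf Remarks.} 1. For $\cK=\C$ we obtain pairwise inequivalent irreducible pairs indexed by $(u,v)\in[0,\infty)^2$. The corner $(0,0)$ is the irreducible pair of $\cC_1$.

2. Any two bounded self-adjoint operators become positive after adding a scalar. So the classification of the pairs \eqref{family} up to unitary equivalence contains the standard $*$-wild problem \cite{OSa}. By (ii), the spectral projections of \eqref{family} generate the von Neumann algebra $\mathbf B(\C^2\otimes L^2(\R))\,\overline\otimes\,\{u,v\}''$. Every properly infinite von Neumann algebra on a separable Hilbert space has a single generator \cite{Wog}. Hence all these algebras occur up to isomorphism, among them factors of types II$_\infty$ and III. In this sense the parametrization in Theorem \ref{forms} cannot be refined to a list of normal forms.

3. The core conditions of \cite[Theorem 23]{OS} hold whenever $S\subseteq\Lambda$. Indeed, for $\lambda\in S$ the operators $Z$ and $Z^2$ map $R_\lambda(Z)^2\cG$ into $\cG$, so $R_\lambda(A)^2\cD(B)\subseteq\cD_q(A,B)\cap\cD_{q^2}(A^2,B)$. Further, $\lambda^2R_\lambda(Z)^2\to I$ strongly as $\lambda=r\omega\to\infty$. So both domains are cores for $B$, and by Theorem \ref{wild} the line in that theorem cannot be replaced by a half-line.
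\medskip

We conclude with the answer to the question posed in the introduction.

\begin{tht}\label{complete}
Let $L,M\subseteq\C\setminus(\R\cup\overline q\R)$. Call a pair of self-adjoint operators a {\rm solution} if it satisfies \eqref{A} for all $\lambda\in L$ and \eqref{B} for all $\mu\in M$. Exactly one of the following cases occurs, where $\eps,\delta$ denote signs.

$(i)$ $L\cup M$ contains a point outside $S\cup(-S)$. The solutions are the orthogonal sums of a trivial pair and a pair $\{A_0,B_0\}\in\cC_0$ such that $\eps A_0\leq0$ whenever $L$ meets $\eps S$, and $\delta B_0\leq0$ whenever $M$ meets $\delta S$.

$(ii)$ $L\cup M\subseteq S\cup(-S)$, and one of the sets $L,M$ meets both $S$ and $-S$. The solutions are the pairs of $\tC_1$.

$(iii)$ $L\subseteq\eps S$ and $M\subseteq\delta S$ for some $\eps,\delta$. The solutions include the $*$-wild family $\{\eps A,\delta B_{u,v}\}$ from \eqref{family}. If $L$ and $M$ are both nonempty, then a pair $\{A,B\}$ is a solution if and only if $\{\eps A,\delta B\}$ is the orthogonal sum of a trivial pair and a pair given by Theorem \ref{forms}.

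In particular, all solutions are well-behaved exactly in the cases $(i)$ and $(ii)$, and no choice of $L$ and $M$ characterizes the class of all well-behaved pairs.
\end{tht}
\begin{proof}
(i): By Theorem \ref{main}, every solution is in $\tC_0$, and every pair of $\tC_0$ satisfies both identities on $\pm S'$. For a pair of $\cC_0$, equation \eqref{homog} becomes $e^{\theta t}B=e^{-2tN}B$. Since $B$ has dense range, this holds if and only if $E_+=0$. So $S\subseteq\Lambda$ is equivalent to $A\leq0$. The other sign conditions follow from \eqref{signs} and Lemma \ref{symm}.

Case (ii) is Theorem \ref{main}(ii), for both identities. Case (iii) follows from \eqref{signs}, Proposition \ref{groups}(i), and Theorems \ref{forms} and \ref{wild}.

Finally, $\{e^Q,e^{\theta P}\}\in\cC_0$ and $\{A,B_{0,0}\}\in\cC_1$, and by \eqref{class} no pair on a nonzero space lies in both classes. So in each of the cases (i) and (ii) some well-behaved pair fails to be a solution.
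\end{proof}

\end{document}
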